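\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\QED}{\hfill\mbox{\rule[-1.5pt]{6pt}{10pt}}\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{{\rm e}}
\newcommand{\D}{{\rm d}}
\newcommand{\im}{{\rm Im\,}}
\newcommand{\tr}{{\rm tr}}

\newtheorem{claim}{Claim}[section]
\newtheorem{theorem}[claim]{Theorem}
\newtheorem{proposition}[claim]{Proposition}
\newtheorem{lemma}[claim]{Lemma}
\newtheorem{example}[claim]{Example}
\newtheorem{remark}[claim]{Remark}

\begin{document}

\title{Point Interaction Approximation \\ of Leaky Quantum Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Exner and N\v{e}mcov\'a showed that an operator
$-\Delta-\gamma m$ in $L^2(\R^2)$, where $m$ is a finite Kato-class
measure such as the arc length of a graph, is a strong resolvent limit
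of point-interaction Hamiltonians. We give a short proof of their
theorem under weaker hypotheses. It rests on Plancherel's formula and
on one inequality for the total variation of the point charges,
obtained by interchanging two finite sums. The same inequality shows
that the resolvents converge even in the trace norm.
\end{abstract}


\section{Introduction}

The purpose of this paper is to give an elementary proof of the
approximation theorem of Exner and N\v{e}mcov\'a \cite[Thm.~3.1]{EN}.
The theorem concerns operators in $L^2(\R^2)$ of the form
\begin{equation}\label{formal}
-\Delta-\gamma\,\delta(x-\Gamma)\,,
\end{equation}
with $\Gamma$ a finite graph or, more generally, the support of a
finite Kato-class measure. It says that they are strong resolvent
limits of Hamiltonians with $N$ point interactions, suitably placed on
$\Gamma$, whose coupling parameter is proportional to $N$. This is
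useful because the eigenvalues of the latter operators are the zeros of
an explicit determinant.

Limits of this kind go back to \cite{FHT}, where the points are random,
and to \cite{BFT}, which deals with dimensions one and three. The
result of \cite{EN} was extended to magnetic fields in \cite{Oz}. In
\cite{BO} norm resolvent convergence was achieved by changing the
approximating operators, namely by adding a term
$\varepsilon^2\Delta^2$. A recent approach through
$\Gamma$-convergence \cite{CCF} requires the limiting measure to have a
bounded density, so it does not cover graphs; it gives norm resolvent
convergence in the presence of a trap.

The proofs in \cite{EN} and \cite{Oz} follow one scheme, attributed in
\cite{Oz} to \cite{BFT}. Starting from two Krein-type formulae, one
reduces the claim to weak convergence of the resolvents, inverts a
matrix in $\ell^2$ by the Schur--Holmgren bound, and converts the
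result into a bound from $\ell^\infty$ to $\ell^1$. At the real
energies used there, the first reduction needs a further argument, see
Remark~\ref{weak}.

These three steps can be dropped. We regard the point charges as a
measure and use only its total variation. In this norm the matrix is
bounded below by the triangle inequality. The same norm dominates the
Fourier transform, so Plancherel's formula gives the strong convergence
at once. Besides the definitions of the operators we use only textbook
facts; in particular, no resolvent formula is quoted.

What we keep from \cite{BFT,EN} is the idea of subtracting the
equations for the discrete and the continuous charges. This is also
the usual way to analyze Nystr\"om's method for integral equations. Our
matrix inequality is the classical one for diagonally dominant
matrices, cf.\ \cite{Va}, and a Fourier argument exploiting weak
convergence of measures appears in \cite{BO}.

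The paper is arranged as follows. Section~\ref{prelim} defines the
operators, and Section~\ref{main} states and proves the theorem.
Section~\ref{further}, which is not needed for that proof, draws
further conclusions from the same inequality: the convergence holds in
the trace norm, and for compact $\Gamma$ one hypothesis of \cite{EN} is
redundant.


\section{Preliminaries}\label{prelim}

We denote by $(\cdot,\cdot)$ and $\|\cdot\|$ the scalar product,
antilinear in the first argument, and the norm of $L^2(\R^2)$. Fix $k$
with $\im k>0$ and let $G(x)=\frac i4H_0^{(1)}(k|x|)$ be the free Green
function. It is even, continuous away from the origin, decays
exponentially, and
\begin{equation}\label{green}
G(x)=-\frac1{2\pi}\log|x|-c+o(1)\quad\mbox{as }x\to0\,,\qquad
c:=\frac1{2\pi}\Big(\log\frac k{2i}+C_E\Big),
\end{equation}
where $C_E$ is Euler's constant. With the convention
$\hat\nu(p)=\int\e^{-ip\cdot y}\,\nu(\D y)$ we have
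$\hat G(p)=(|p|^2-k^2)^{-1}$. For $\psi\in L^2(\R^2)$ the function
$G*\psi$ is bounded and continuous, being a convolution of two $L^2$
functions.

\subsection{Schr\"odinger operators with measure potentials}\label{measure}

Let $m$ be a finite positive Borel measure on $\R^2$ with non-empty
support $\Gamma$ which satisfies the Kato condition
\begin{equation}\label{kato}
\lim_{\varepsilon\to0}\,\sup_{x\in\R^2}\int_{|x-y|<\varepsilon}
\big|\log|x-y|\big|\,m(\D y)=0\,.
\end{equation}
Let $\gamma:\Gamma\to[0,\infty)$ be bounded, continuous and not
identically zero. Put
$$
S_\gamma:=\{x\in\Gamma:\gamma(x)\ne0\}\,,\qquad
\alpha:=\Big(\int\gamma\,\D m\Big)^{-1},\qquad \mu:=\alpha\gamma m\,.
$$
Then $\mu$ is a probability measure which again satisfies
(\ref{kato}). By \cite[Thm.~3.1]{SV}, for each $\varepsilon>0$ there is
a $b$ such that $\int|\phi|^2\,\D\mu\le\varepsilon\|\nabla\phi\|^2+
b\|\phi\|^2$ for all $\phi\in C_0^\infty(\R^2)$. Hence the restriction
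to $\Gamma$ extends to a bounded map $I:H^1(\R^2)\to L^2(\mu)$, and the
form
$$
(\nabla\phi,\nabla u)-\frac1\alpha\int\overline{I\phi}\;Iu\,\D\mu\,,
\qquad \phi,u\in H^1(\R^2)\,,
$$
defines a self-adjoint operator $H=H_{\gamma m}$
\cite[Thm.~X.17]{RS}. This is the meaning of (\ref{formal}). If
$u\in H^1(\R^2)$ is bounded and continuous, then $Iu=u$ holds
$\mu$-a.e., as one sees by cutting $u$ off and mollifying it.

Given $\psi\in L^2(\R^2)$, consider the following equation for a charge
density $\sigma$,
\begin{equation}\label{sigma}
\alpha\sigma-G*(\sigma\mu)=G*\psi\qquad\mu\mbox{-a.e.}
\end{equation}
The next lemma is the elementary part of the resolvent formula of
\cite{BEKS}.

\begin{lemma}\label{cont}
If $\sigma\in L^\infty(\mu)$ solves (\ref{sigma}), then
$u:=G*(\psi+\sigma\mu)$ is bounded and continuous on $\R^2$, belongs to
$D(H)$, and $(H-k^2)u=\psi$.
\end{lemma}
{\sl Proof:} If we cut $G$ off continuously near the origin, its
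convolution with $\sigma\mu$ is bounded and continuous. By
(\ref{green}) and (\ref{kato}) these convolutions tend to
$G*(\sigma\mu)$ uniformly as the cut-off is removed, which gives the
first claim. Next, $(-\Delta-k^2)u=\psi+\sigma\mu$ lies in
$H^{-1}(\R^2)$ because $I$ is bounded, so $u\in H^1(\R^2)$. By
(\ref{sigma}) we have $\sigma=Iu/\alpha$. Thus the form takes on the
pair $\phi,u$ the value $(\phi,\psi+k^2u)$ for all
$\phi\in C_0^\infty(\R^2)$, and by density for all $\phi\in H^1(\R^2)$.
\QED

From now on we represent $\sigma$ by the function $u/\alpha$. It is
bounded and continuous on the whole plane and satisfies (\ref{sigma})
at every point. Any version of $\sigma$ continuous on $S_\gamma$
coincides with it there, since the non-empty relatively open subsets of
$S_\gamma$ have positive $\mu$-measure.

\subsection{Point-interaction Hamiltonians}

Let $Y\subset\R^2$ consist of $N\ge1$ points. The operator
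$H_{Y,\alpha}$ acts as $-\Delta$ on $\R^2\setminus Y$. Its domain
consists of those $u\in L^2(\R^2)\cap H^2_{\rm loc}(\R^2\setminus Y)$
for which the result is square integrable and which at each $y\in Y$
behave as
\begin{equation}\label{bc}
u(x)=q_y\Big(-\frac1{2\pi}\log|x-y|+N\alpha\Big)+o(1)\,,\qquad x\to y\,,
\end{equation}
with some $q_y\in\C$. This operator is self-adjoint
\cite[Chap.~II.4]{AGHH}. Let $\mu_Y:=\frac1N\sum_{y\in Y}\delta_y$, and
for $h:Y\to\C$ and $x\in Y$ put
$$
(K_Yh)(x):=\frac1N\sum_{y\in Y\setminus\{x\}}G(x-y)h(y)\,,\qquad
A_Yh:=\Big(\alpha+\frac cN\Big)h-K_Yh\,.
$$
Thus $NA_Y$ is the matrix $\Lambda_{Y,\alpha}(k^2)$ with which
\cite{EN} works.\footnote{Two misprints in \cite{EN} should be noted:
$\log(ik/2)$ stands for $\log(k/2i)$, and in the boundary condition
$L_0$ has to be the coefficient of $\log|x-y|$, as it is in
\cite{Oz}.} The counterpart of Lemma~\ref{cont} is the elementary part
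of Krein's formula \cite{AGHH}.

\begin{lemma}\label{disc}
If $A_Yh=G*\psi$ on $Y$, then $u:=G*(\psi+h\mu_Y)$ belongs to
$D(H_{Y,\alpha})$ and $(H_{Y,\alpha}-k^2)u=\psi$.
\end{lemma}
{\sl Proof:} Outside $Y$ we have $(-\Delta-k^2)u=\psi$. As $x\to y\in Y$,
(\ref{green}) gives
$$
u(x)=\frac{h(y)}N\Big(-\frac1{2\pi}\log|x-y|-c\Big)
+(G*\psi+K_Yh)(y)+o(1)\,.
$$
Since $G*\psi+K_Yh=(\alpha+c/N)h$ on $Y$, this is (\ref{bc}) with
$q_y=h(y)/N$. \QED

Recall finally that if $T$ is self-adjoint and $T-k^2$ is surjective,
then $k^2\in\rho(T)$. Hence if the equation in either lemma is solvable
for every $\psi$, that lemma describes the resolvent at $k^2$.


\section{The approximation theorem}\label{main}

For a sequence of sets $Y_n$ we write $N_n:=|Y_n|$, and $H_n$, $\mu_n$,
$K_n$, $A_n$ for the corresponding objects of the previous section. We
measure a function $h$ on $Y_n$ by the total variation of $h\mu_n$,
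$$
\|h\|_n:=\int|h|\,\D\mu_n=\frac1{N_n}\sum_{y\in Y_n}|h(y)|\,.
$$

\begin{theorem}\label{thm}
Let $\Gamma$, $m$ and $\gamma$ be as in Section~\ref{measure}, and let
$\im k>0$. Assume that (\ref{sigma}) has a bounded solution $\sigma$
for each $\psi\in L^2(\R^2)$. Let $Y_n\subset S_\gamma$ be non-empty
finite sets with $N_n\to\infty$ such that
\begin{gather}
\int f\,\D\mu_n\to\int f\,\D\mu\quad
\mbox{for all bounded continuous }f:\Gamma\to\C\,,\label{h1}\\
a:=\sup_n\,\max_{x\in Y_n}\,\frac1{N_n}\sum_{y\in Y_n\setminus\{x\}}
|G(x-y)|<\alpha\,,\label{h2}\\
\|K_n\sigma-G*(\sigma\mu)\|_n\to0\quad
\mbox{for each of these solutions }\sigma\,.\label{h3}
\end{gather}
Then $H_n\to H$ in the strong resolvent sense.
\end{theorem}

This contains \cite[Thm.~3.1]{EN}. There $\sigma$ is also required to
be unique, and (\ref{h3}) is assumed in the stronger form
\begin{equation}\label{h3sup}
\max_{x\in Y_n}\big|(K_n\sigma)(x)-(G*(\sigma\mu))(x)\big|\to0\,.
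\end{equation}
The dependence of $\sigma$ on $\psi$ is not displayed in the statement
in \cite{EN}, but the proof there uses the hypotheses for an arbitrary
$\psi$, as we do. The standing convention of that paper is $k^2<0$, in
which case $G>0$ and the modulus in (\ref{h2}) can be omitted.

\medskip\noindent
{\sl Proof:} Interchanging the two sums in $\|K_nh\|_n$ and using
(\ref{h2}), we get $\|K_nh\|_n\le a\|h\|_n$. With
$\delta:=(\alpha-a)/2$ we therefore have, for all large $n$,
\begin{equation}\label{key}
\|A_nh\|_n\ge\delta\,\|h\|_n\qquad\mbox{for all }h:Y_n\to\C\,.
\end{equation}
In particular, the matrix $A_n$ is invertible. Fix $\psi$ and let
$\sigma_n$ solve $A_n\sigma_n=G*\psi$ on $Y_n$. Since
$G*\psi=\alpha\sigma-G*(\sigma\mu)$, (\ref{key}) and (\ref{h3}) give
$$
\delta\,\|\sigma_n-\sigma\|_n\le\|A_n(\sigma_n-\sigma)\|_n
=\Big\|K_n\sigma-G*(\sigma\mu)-\frac c{N_n}\,\sigma\Big\|_n\to0\,.
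$$
Now consider the measure
$$
\nu_n:=\sigma_n\mu_n-\sigma\mu=(\sigma_n-\sigma)\mu_n+\sigma(\mu_n-\mu)\,.
$$
Its Fourier transform is bounded by
$\|\sigma_n-\sigma\|_n+2\sup|\sigma|$, and it tends to zero pointwise
by the preceding estimate and (\ref{h1}). Lemmas~\ref{cont}
and~\ref{disc}, Plancherel's formula and dominated convergence yield
$$
\big\|(H_n-k^2)^{-1}\psi-(H-k^2)^{-1}\psi\big\|^2=\|G*\nu_n\|^2
=\int\frac{|\hat\nu_n(p)|^2}{\big||p|^2-k^2\big|^2}\,
\frac{\D p}{(2\pi)^2}\to0\,.
$$
The convergence passes to any non-real $z$ through the usual identity
\begin{equation}\label{shift}
(H_n-z)^{-1}-(H-z)^{-1}=B_n\big[(H_n-k^2)^{-1}-(H-k^2)^{-1}\big]B\,,
\end{equation}
where $B:=1+(z-k^2)(H-z)^{-1}$, and the analogous operators $B_n$ are
bounded in norm by $1+|z-k^2|/|\im z|$. \QED

\begin{remark}\label{weak}
{\rm The proofs in \cite{EN,Oz} establish weak convergence of the
resolvents at the chosen real energy and then appeal to
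self-adjointness. Weak convergence implies strong convergence at a
non-real point, but in general not at a single real one. For instance,
the inverses of the multiplication operators $(2+\sin nx_1)^{-1}$ tend
to $2$ weakly and not strongly. The question does not arise above,
because we estimate the norm directly.}
\end{remark}


\section{Further uses of the basic inequality}\label{further}

\subsection{Convergence in the trace norm}

Strong resolvent convergence does not prevent the eigenvalues of $H_n$
from accumulating outside the spectrum of $H$. The inequality
(\ref{key}) rules this out with no additional assumption. The
finite-rank reduction we use is a standard device for trace ideals,
cf.\ \cite[Chap.~2]{Si}.

\begin{theorem}\label{trace}
Under the hypotheses of Theorem~\ref{thm},
$$
\big\|(H_n-z)^{-1}-(H-z)^{-1}\big\|_{\tr}\to0\qquad
\mbox{for every }z\in\C\setminus\R\,.
$$
\end{theorem}
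{\sl Proof:} Let $T_n:=(H_n-k^2)^{-1}-(-\Delta-k^2)^{-1}$ and define
$T$ in the same way from $H$. We know that $T_n\to T$ strongly, and by
(\ref{shift}) it suffices to show that $\|T_n-T\|_{\tr}\to0$. Put
$g_y:=\overline{G(y-\cdot)}$, so that $(G*\psi)(y)=(g_y,\psi)$, and let
$\chi_y$ be the indicator function of $\{y\}$. By Lemma~\ref{disc},
$$
T_n\psi=\sum_{y\in Y_n}(g_y,\psi)\,f_{n,y}\,,\qquad
f_{n,y}:=G*\big((A_n^{-1}\chi_y)\,\mu_n\big)\,,
$$
and (\ref{key}) gives
$\|f_{n,y}\|\le\|G\|\,\|A_n^{-1}\chi_y\|_n\le\|G\|/(\delta N_n)$. For
any orthogonal projection $Q$ the function $y\mapsto\|Qg_y\|$ is
bounded and continuous, so by (\ref{h1})
$$
\|T_nQ\|_{\tr}\le\frac{\|G\|}\delta\int\|Qg_y\|\,\mu_n(\D y)
\;\to\;\frac{\|G\|}\delta\int\|Qg_y\|\,\mu(\D y)=:\eta(Q)\,.
$$
The trace norm is lower semicontinuous under strong limits, hence also
$\|TQ\|_{\tr}\le\eta(Q)$. Let $Q_j$ project onto the orthogonal
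complement of the first $j$ vectors of an orthonormal basis. Since
$1-Q_j$ has finite rank, $\|(T_n-T)(1-Q_j)\|_{\tr}\to0$ as
$n\to\infty$, and thus $\limsup_n\|T_n-T\|_{\tr}\le2\eta(Q_j)$. The
right-hand side tends to zero as $j\to\infty$ by dominated convergence.
\QED

In particular, $H_n\to H$ in the norm resolvent sense. The discrete
eigenvalues of $H$ are therefore approximated with their
multiplicities, and every point of $\rho(H)$ has a neighbourhood free
of the spectrum of $H_n$ for large $n$ \cite[Thm.~VIII.23]{RS}.

\subsection{Compact supports}

The hypothesis (\ref{h2}) was used only to derive (\ref{key}). For a
compact $\Gamma$, such as a finite graph, one can get (\ref{key})
instead by testing with a positive solution, as in the familiar
criterion for M-matrices.

\begin{proposition}
Let $\Gamma$ be compact, $k^2<0$ and $\sup_\Gamma G*\mu<\alpha$. If
$N_n\to\infty$, (\ref{h1}) holds, and (\ref{h3sup}) holds for every
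$\psi$, then the conclusions of Theorems~\ref{thm} and~\ref{trace} are
valid without (\ref{h2}).
\end{proposition}
{\sl Proof:} The Neumann series gives a unique bounded solution of
(\ref{sigma}) for every $\psi$. Choose $\psi>0$. Since $G>0$, we have
$\sigma>0$ and $2\varepsilon:=\min_\Gamma G*\psi>0$. By (\ref{h3sup}),
$A_n\sigma\ge\varepsilon$ on $Y_n$ for large $n$. As $c$ is real and
$K_n$ is symmetric with non-negative entries,
$$
\sup\sigma\cdot\|A_nh\|_n\ge\int\sigma\,|A_nh|\,\D\mu_n
\ge\int\sigma\,A_n|h|\,\D\mu_n=\int|h|\,A_n\sigma\,\D\mu_n
\ge\varepsilon\|h\|_n\,.
$$
This is (\ref{key}) with $\delta=\varepsilon/\sup\sigma$. \QED

\begin{example}
{\rm Let $\Gamma$ be a circle, $m$ its arc length, $\gamma$ a positive
constant, and $Y_n$ a set of $n$ equidistant points, so that (\ref{h1})
holds. For $k=i\kappa$ the function $G*\mu$ is constant on $\Gamma$,
and it is less than $\alpha$ if $\kappa$ is large. To verify
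(\ref{h3sup}), split $G=\min(G,M)+(G-M)_+$. The first part is uniformly
continuous, so its Riemann sums converge uniformly, the omitted
diagonal term being $O(M/n)$. The second part decreases with the
distance, so its sum over $Y_n\setminus\{x\}$, divided by $n$, is at
most its integral against $\mu$, which vanishes as $M\to\infty$. Hence
the proposition applies. It justifies, including multiplicities, the
eigenvalue computation for the full ring in \cite[Sec.~4]{EN}.}
\end{example}


\end{document}
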